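\documentclass[11pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\gra}{gra}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\co}{co}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\allowdisplaybreaks[1]
\title{Minty's Parametrization in Nonreflexive Banach Spaces\\ via Continuous Br\o ndsted--Rockafellar Selections}
\author{Claude}
\date{Autonomous unpublished manuscript}

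\begin{document}
\maketitle
\vspace{-1.5em}
\begin{abstract}
The counterexamples of Yang and Bo\c{t} to Rockafellar's sum conjecture are maximally monotone operators with disconnected graphs. We determine for which operators, and in what form, Minty's parametrization of the graph survives without reflexivity. On every Banach space, a closed monotone operator is maximally monotone of type (D) if and only if its Minty map is a fine homotopy equivalence. Its graph, domain and range are then absolute retracts. If $X$ is infinite-dimensional and $X^*$ has the same density as $X$, as for $c_0$ and all Asplund spaces, the Minty map is a uniform limit of homeomorphisms and the graph is homeomorphic to $X$. The density condition is necessary. The results cover all convex subdifferentials and give a Bishop--Phelps theorem with continuous dependence on the functional in every Banach space.
\end{abstract}

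\section{Motivation and the Minty route}

Our starting point is the disproof of Rockafellar's sum conjecture by Yang \cite{Yang} and its simplification by Bo\c{t} \cite{Bot}. Bo\c{t}'s operator on $c_0$ is maximally monotone, yet one coordinate maps its domain onto $(-\infty,-1)\cup(1,+\infty)$. The closure of its domain is therefore not convex, and its graph is not even connected.

In a Hilbert space this is ruled out by Minty's theorem \cite{Minty}: the map $(x,x^*)\mapsto x+x^*$ is a homeomorphism of the graph onto the space. After renorming, a version with the duality map holds in reflexive spaces, and it underlies both the sum theorem \cite{Rockafellar} and the virtual convexity of domains and ranges \cite{RockafellarVirtual}. We ask what remains of this parametrization in an arbitrary Banach space.

Let $X$ be a real Banach space. All topological notions refer to the norm topologies unless stated otherwise. For $z=(x,x^*)$ and $w=(y,y^*)$ in $Z=X\times X^*$, put
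\[
 c(z)=\pair{x}{x^*},\qquad [z,w]=\pair{x}{y^*}+\pair{y}{x^*},\qquad
 \norm z^2=\norm x^2+\norm{x^*}^2 .
\]
Thus $c(z+w)=c(z)+[z,w]+c(w)$, $|c(z)|\le\frac12\norm z^2$ and $|[z,w]|\le\norm z\norm w$. An operator $A:X\rightrightarrows X^*$ is monotone if $c(g-g')\ge0$ for all $g,g'\in\gra A$. A maximally monotone operator is of \emph{type (D)} if every point of $X^{**}\times X^*$ monotonically related to its graph is the weak$^*\times$norm limit of a bounded net in the graph. This property does not depend on the choice of an equivalent norm. It holds for all maximally monotone operators on reflexive spaces and for all subdifferentials of proper lower semicontinuous convex functions \cite{Gossez}. In particular, it holds for the duality map $J=\partial(\frac12\norm\cdot^2)$.

We use the following criterion, which comes from the work of Gossez, Marques Alves--Svaiter and Simons \cite{Gossez,MASD,MASsurj,SimonsQ}. If $A$ is monotone and has nonempty closed graph, then
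\begin{equation}\label{eq:criterion}
 \begin{gathered}
 A\text{ is maximally monotone of type (D)}\\
 \Longleftrightarrow\quad
 \inf_{g\in\gra A}\Bigl(\tfrac12\norm{g-z}^2+c(g-z)\Bigr)=0\qquad\forall z\in Z .
 \end{gathered}
\end{equation}
Operators of type (D) are known to have the Br\o ndsted--Rockafellar property \cite{MASBR}, to have convex domain and range closures \cite{Zagrodny}, and to be stable under qualified sums \cite{VZ,SimonsQ}. These results produce graph points one at a time and do not describe the topology of the graph.

The closest topological results that we know concern subdifferentials. Continuing \cite{DBV}, Vesel\'y \cite{Vesely} proved that $\dom\partial f$ is path connected, and that $\ran\partial f$ is path connected when $X$ has an equivalent Fr\'echet smooth norm. De Bernardi \cite{DB} proved contractibility and an extension property over $\sigma$-compact spaces for the support points of a bounded closed convex set in infinite dimensions. Under additional assumptions, he obtained similar results for support functionals and for the domain, graph and range of $\partial f$. We are not aware of an earlier proof that $\gra\partial f$ is connected in every Banach space.

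\section{The Minty map and the geometric idea}

For operators $A,B:X\rightrightarrows X^*$, define
\begin{equation}\label{eq:minty}
 \mu_{A,B}:\gra A\times\gra B\to Z,\qquad
 \mu_{A,B}\bigl((a,a^*),(b,b^*)\bigr)=(a-b,\;a^*+b^*).
\end{equation}
We call $\mu_{A,J}$ the \emph{Minty map} of $A$. In a Hilbert space, Minty's theorem says that it is a homeomorphism onto $Z$ whenever $A$ is maximally monotone. In a nonreflexive space, James's theorem shows that it fails to be onto already for $A=0$, when its range is $X\times\ran J$. We therefore need a substitute for being a homeomorphism.

Let $M$ be a metric space and $Y$ a convex subset of a normed space. We call a continuous map $p:M\to Y$ a \emph{fine homotopy equivalence} if the following holds. For every relatively open $U\subseteq Y$ and every continuous $\eps:U\to(0,+\infty)$, there are continuous maps $q:U\to M$ and $H:p^{-1}(U)\times[0,1]\to M$ such that
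\begin{equation}\label{eq:fine}
 \begin{aligned}
 &\norm{p(q(y))-y}<\eps(y), && H(m,0)=m,\\
 &\norm{p(H(m,s))-p(m)}<\eps(p(m)),\qquad && H(m,1)=q(p(m))
 \end{aligned}
\end{equation}
for all $y$, $m$ and $s$. The usual definition is the case $U=Y$; the local form costs nothing extra here. Taking $\eps(y)\le\dist(y,Y\setminus U)$ shows that $p:p^{-1}(U)\to U$ is a homotopy equivalence for every open $U$.

A metric space $M$ is an \emph{absolute retract} if every continuous map from a closed subset of a metric space into $M$ extends continuously to the whole space. Such spaces are contractible and locally contractible. Convex subsets of normed spaces and their retracts are absolute retracts \cite{Dugundji}. We write $\dens X$ for the least cardinality of a dense subset of $X$.

\begin{theorem}\label{thm:main}
Let $X$ be a real Banach space and let $A:X\rightrightarrows X^*$ be monotone with nonempty closed graph.
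\begin{enumerate}
\item[\rm(i)] $A$ is maximally monotone of type (D) if and only if $\mu_{A,J}:\gra A\times\gra J\to Z$ is a fine homotopy equivalence. In that case $\gra A$ is a retract of $Z$, and $\gra A$, $\dom A$ and $\ran A$ are absolute retracts.
\item[\rm(ii)] Suppose that $X$ is infinite-dimensional and $\dens X^*=\dens X$. Then $A$ is maximally monotone of type (D) if and only if $\mu_{A,J}$ is a uniform limit of homeomorphisms of $\gra A\times\gra J$ onto $Z$. In that case $\gra A$ is homeomorphic to $X$.
\item[\rm(iii)] If $\dens X^*>\dens X$, there is a Lipschitz convex function on $X$ whose subdifferential graph is not homeomorphic to any Banach space.
\end{enumerate}
\end{theorem}

Part (ii) applies to every infinite-dimensional Asplund space. On $c_0$, for example, every graph of type (D) is a topological copy of $c_0$, whereas the graph in \cite{Bot} is disconnected.

The idea is to leave the graph temporarily. With Fitzpatrick's function \cite{Fitzpatrick}, the infimum in \eqref{eq:criterion} becomes a convex problem on $Z$, so approximate solutions can be glued by a partition of unity. Repeating this with decreasing errors brings the glued map back to the graph. For a single point, this iteration is the one used in \cite{MASBR,VZ,SimonsQ}; iterated gluing goes back to Michael \cite{Michael}. For part (ii), we use monotonicity to push the graph off small subspaces, which verifies Toru\'nczyk's characterization of Hilbert space.

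\section{Gap inequalities, selections, and graph points}\label{sec:selection}

In this section and the next, $A$ is maximally monotone of type (D) and $G=\gra A$. The letter $T$ denotes an arbitrary metric space. Partitions of unity are continuous and locally finite.

To treat domains, ranges and the maps \eqref{eq:minty} together, we allow a splitting $X=X_1\times X_2$ with $\norm x^2=\norm{x_1}^2+\norm{x_2}^2$. Either factor may be zero. When no splitting is specified, we take $X_2=\{0\}$. For $z=(x_1,x_2,x_1^*,x_2^*)$ and $\lambda>0$, set
\[
 p(z)=(x_1,x_2^*),\qquad
 \norm z_\lambda^2=\lambda\bigl(\norm{x_1}^2+\norm{x_2^*}^2\bigr)
 +\lambda^{-1}\bigl(\norm{x_2}^2+\norm{x_1^*}^2\bigr),
\]
\[
 r_\lambda(z)=\tfrac12\norm z_\lambda^2+c(z)\ge0 .
\]
We give $X_1\times X_2^*$ the $\ell^2$-sum norm, so that $\norm{p(z)}\le\lambda^{-1/2}\norm z_\lambda$. Applying \eqref{eq:criterion} to the equivalent norm $(\lambda\norm{x_1}^2+\lambda^{-1}\norm{x_2}^2)^{1/2}$ gives
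\begin{equation}\label{eq:dense}
 \inf_{g\in G}r_\lambda(g-z)=0\qquad\forall z\in Z,\ \lambda>0 .
\end{equation}

Define the gap function
\[
 \gamma(w)=\sup_{g\in G}\bigl(-c(w-g)\bigr).
\]
By maximality, $\gamma\ge0$, and $\gamma(w)=0$ exactly when $w\in G$. The function
$(\gamma+c)(w)=\sup_{g\in G}([w,g]-c(g))$ is Fitzpatrick's function; it is convex and lower semicontinuous. Consequently, for $0<s<1$,
\begin{equation}\label{eq:segment}
 \gamma\bigl((1-s)w+sw'\bigr)\le(1-s)\gamma(w)+s\gamma(w')+s(1-s)\,c(w-w').
\end{equation}
Taking $s=\frac12$ and using $\gamma\ge0$, we obtain
\begin{equation}\label{eq:twopoints}
 -c(w-w')\le2\gamma(w)+2\gamma(w').
\end{equation}

\begin{lemma}\label{lem:glue}
Let $z:T\to Z$ and $\lambda,\delta:T\to(0,+\infty)$ be continuous. There is a continuous map $w:T\to Z$ such that
\[
 \gamma(w(t))+r_{\lambda(t)}\bigl(w(t)-z(t)\bigr)<\delta(t)\qquad\forall t\in T .
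\]
\end{lemma}
\begin{proof}
For each $t$, the function
\begin{align*}
 \Phi_t(w)&=\gamma(w)+r_{\lambda(t)}(w-z(t))\\
 &=(\gamma+c)(w)+\tfrac12\norm{w-z(t)}_{\lambda(t)}^2-[w,z(t)]+c(z(t))
\end{align*}
is convex in $w$. The sets $\{t:\Phi_t(g)<\delta(t)\}$, $g\in G$, are open, and they cover $T$ by \eqref{eq:dense}. Let $(\psi_g)_{g\in G}$ be a subordinate partition of unity and put $w(t)=\sum_g\psi_g(t)g$. Convexity gives $\Phi_t(w(t))<\delta(t)$.
\end{proof}

The next lemma is the Br\o ndsted--Rockafellar property with continuous dependence on the data.

\begin{lemma}\label{lem:BR}
Let $w_0:T\to Z$ and $\lambda,\eta:T\to(0,+\infty)$ be continuous, with $\gamma(w_0(t))\le\eta(t)^2$ for all $t$. There is a continuous map $g:T\to G$ such that
\[
 \norm{g(t)-w_0(t)}_{\lambda(t)}\le5\eta(t)\qquad\forall t\in T .
\]
\end{lemma}
\begin{proof}
We omit $t$ from the notation. By Lemma~\ref{lem:glue}, choose continuous maps $w_1,w_2,\dots$ successively so that
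\[
 \gamma(w_{n+1})+r_\lambda(w_{n+1}-w_n)<4^{-n-1}\eta^2 .
\]
Then $\gamma(w_n)\le4^{-n}\eta^2$ for every $n\ge0$, and \eqref{eq:twopoints} gives
\[
 \tfrac12\norm{w_{n+1}-w_n}_\lambda^2
 \le r_\lambda(w_{n+1}-w_n)+2\gamma(w_{n+1})+2\gamma(w_n)
 \le\tfrac52\,4^{-n}\eta^2 .
\]
Since $\eta$, $\lambda$ and $\lambda^{-1}$ are locally bounded, $(w_n)$ converges locally uniformly to a continuous map $g$. Moreover, $\norm{g-w_0}_\lambda\le2\sqrt5\,\eta\le5\eta$. Lower semicontinuity of $\gamma$ yields $\gamma(g)=0$, so $g$ takes its values in $G$.
\end{proof}

\begin{lemma}\label{lem:homotopy}
Let $g_0,g_1:T\to G$ and $\lambda,\eta:T\to(0,+\infty)$ be continuous, with $c(g_0-g_1)\le\eta^2$. There is a homotopy $H:T\times[0,1]\to G$ from $g_0$ to $g_1$ such that
\[
 \norm{H(t,s)-(1-s)g_0(t)-sg_1(t)}_{\lambda(t)}\le3\eta(t)\qquad\forall t\in T,\ s\in[0,1].
\]
\end{lemma}
\begin{proof}
By \eqref{eq:segment}, $\gamma((1-s)g_0+sg_1)\le s(1-s)\eta^2$. Lemma~\ref{lem:BR}, applied on $T\times(0,1)$, gives a continuous map $H$ into $G$ for which the left-hand side above is at most $5\sqrt{s(1-s)}\,\eta(t)$. This bound shows that $H$ extends continuously by $g_0$ at $s=0$ and by $g_1$ at $s=1$. It is also at most $3\eta(t)$.
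\end{proof}

\section{The retraction and the convex closures}

\begin{proposition}\label{prop:retract}
There is a continuous map $R:Z\to G$ with $\norm{R(z)-z}\le11\dist(z,G)$ for every $z\in Z$. In particular, $G$ is a retract of $Z$ and an absolute retract.
\end{proposition}
\begin{proof}
On $T=Z\setminus G$, put $d(z)=\dist(z,G)>0$. Lemma~\ref{lem:glue} gives a continuous map $w$ with $\gamma(w)+r_1(w-z)<d^2$. Fix $z\in T$, choose $g_0\in G$ with $\norm{z-g_0}\le2d$, and write $u=w-z$. Then
\[
 -\gamma(w)\le c(w-g_0)\le c(u)+2d\norm u+2d^2 .
\]
Hence $\frac12\norm u^2=r_1(u)-c(u)\le3d^2+2d\norm u$, which gives $\norm u\le6d$. By Lemma~\ref{lem:BR}, there is a continuous map $R:T\to G$ with $\norm{R-w}\le5d$. Thus $\norm{R(z)-z}\le11d(z)$, and setting $R(z)=z$ on $G$ gives a continuous map on $Z$.
\end{proof}

\begin{proposition}\label{prop:projection}
For every splitting $X=X_1\times X_2$, the set $Y=\overline{p(G)}$ is convex, the map $p:G\to Y$ is a fine homotopy equivalence, and $p(G)$ is an absolute retract.
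\end{proposition}
\begin{proof}
For the moment, let $Y$ be the closed convex hull of $p(G)$. We claim that for all continuous maps $y:T\to Y$ and $\eps:T\to(0,+\infty)$, there is a continuous map $g:T\to G$ with
\begin{equation}\label{eq:lift}
 \norm{p(g(t))-y(t)}<\eps(t)\qquad\forall t\in T .
\end{equation}
The open sets $\{t:\norm{p(w)-y(t)}<\eps(t)/2\}$, $w\in\co G$, cover $T$. Let $(\psi_w)$ be a subordinate partition of unity and put
\[
 w_0=\sum_w\psi_w\,w,\qquad
 \eta^2=1+\sum_w\psi_w\,(\gamma+c)(w)-c(w_0).
\]
Then $\norm{p(w_0)-y}<\eps/2$. The convex function $\gamma+c$ is finite on $\co G$, so $\eta^2$ is finite and continuous, and $\eta^2\ge1+\gamma(w_0)$. Apply Lemma~\ref{lem:BR} with $\lambda=100\eta^2/\eps^2$. The resulting map $g$ satisfies
\[
 \norm{p(g)-p(w_0)}\le5\eta\lambda^{-1/2}=\eps/2 .
\]
This proves \eqref{eq:lift}. Taking for $T$ a single point shows that $Y=\overline{p(G)}$.

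Next, let $U\subseteq Y$ be open and let $\eps:U\to(0,+\infty)$ be continuous. By \eqref{eq:lift}, there is a continuous map $q:U\to G$ with $\norm{p(q(y))-y}<\eps(y)/2$. Apply Lemma~\ref{lem:homotopy} on $T=G\cap p^{-1}(U)$ with
\[
 g_0(m)=m,\qquad g_1(m)=q(p(m)),\qquad
 \eta^2=1+c(g_0-g_1),\qquad \lambda=\frac{100\eta^2}{(\eps\circ p)^2}.
\]
The homotopy obtained satisfies $\norm{p(H(m,s))-p(m)}<(\frac12+\frac3{10})\eps(p(m))$. This proves \eqref{eq:fine}.

Finally, apply \eqref{eq:lift} on $Y\times(0,1]$ with tolerance $s$ at the point $(y,s)$. We obtain a continuous map $h:Y\times[0,1]\to Y$ with
\begin{equation}\label{eq:homdense}
 h(y,0)=y,\qquad h(y,s)\in p(G)\quad\text{for }s>0 .
\end{equation}
Let $T_0\subseteq T$ be closed and let $f:T_0\to p(G)$ be continuous. As $Y$ is convex, $f$ has a continuous extension $\tilde f:T\to Y$. The map
\begin{equation}\label{eq:extension}
 t\mapsto h\bigl(\tilde f(t),\min\{1,\dist(t,T_0)\}\bigr)
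\end{equation}
extends $f$ and takes its values in $p(G)$.
\end{proof}

\begin{corollary}\label{cor:three}
Let $A,B:X\rightrightarrows X^*$ be maximally monotone of type (D). Each of the maps
\[
 \gra A\to\overline{\dom A},\qquad \gra A\to\overline{\ran A},\qquad
 \mu_{A,B}:\gra A\times\gra B\to\overline{\ran\mu_{A,B}},
\]
the first two being the coordinate projections, is a fine homotopy equivalence with convex target. The image of each map is an absolute retract.
\end{corollary}
\begin{proof}
The first two maps are the cases $X_2=\{0\}$ and $X_1=\{0\}$ of Proposition~\ref{prop:projection}. For the third, the product operator $A\times B$ on $X\times X$ is closed and monotone. It satisfies the condition in \eqref{eq:criterion} for the $\ell^2$-sum norm, so it is maximally monotone of type (D). This property is preserved by the isomorphism $(a,b)\mapsto(x_1,x_2)=(a-b,b)$. Since
\[
 \pair a{a^*}+\pair b{b^*}=\pair{a-b}{a^*}+\pair b{a^*+b^*},
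\]
the dual coordinates are $x_1^*=a^*$ and $x_2^*=a^*+b^*$. In these coordinates $p=\mu_{A,B}$.
\end{proof}

In particular, $\gra A\cap(U\times X^*)$ is contractible for every open convex set $U$ that meets $\dom A$. The same holds for open convex sets that meet $\ran A$.

\section{Type (D) through the Minty map}\label{sec:minty}

\begin{proposition}\label{prop:denserange}
Let $A$ be monotone with nonempty closed graph $G$. Then $A$ is maximally monotone of type (D) if and only if $\mu_{A,J}$ has dense range.
\end{proposition}
\begin{proof}
This is a reformulation of \eqref{eq:criterion}; we include the argument. For $j=(u,u^*)$, write $\bar j=(-u,u^*)$. Then $\mu_{A,J}(g,j)=g+\bar j$ and $c(\bar j)=-c(j)$. Moreover, $c(j)=\frac12\norm j^2$ for $j\in\gra J$. The gap function $\gamma_J$ of $J$ therefore satisfies
\begin{equation}\label{eq:gapJ}
 \gamma_J(k)\le\sup_{j\in\gra J}\bigl(-c(k)+\norm k\norm j-\tfrac12\norm j^2\bigr)
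 \le\tfrac12\norm k^2-c(k)=r_1(\bar k).
\end{equation}

Suppose that $A$ is maximally monotone of type (D). Given $z\in Z$ and $\delta>0$, choose $g\in G$ with $r_1(z-g)<\delta^2$, and define $k$ by $\bar k=z-g$. By \eqref{eq:gapJ} and Lemma~\ref{lem:BR}, applied to $J$, there is $j\in\gra J$ with $\norm{j-k}\le5\delta$. Hence $\norm{g+\bar j-z}\le5\delta$.

Conversely, let $z_n=g_n+\bar j_n\to z$, with $g_n\in G$ and $j_n\in\gra J$. For a fixed $g\in G$, monotonicity gives
\[
 0\le c(z_n-g-\bar j_n)\le\tfrac12\norm{z_n-g}^2+\norm{z_n-g}\norm{j_n}-\tfrac12\norm{j_n}^2 .
\]
Thus $(j_n)$ is bounded. The function $r_1$ is uniformly continuous on bounded sets and vanishes at $g_n-z_n=-\bar j_n$. Therefore $r_1(g_n-z)\to0$, and \eqref{eq:criterion} applies.
\end{proof}

A fine homotopy equivalence has dense range. Hence Propositions~\ref{prop:retract} and~\ref{prop:denserange}, together with Corollary~\ref{cor:three} for $B=J$, prove Theorem~\ref{thm:main}(i).

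\section{The homeomorphism}\label{sec:homeo}

We use the following results of infinite-dimensional topology, in which $\kappa$ is an infinite cardinal. Two maps into a space are $\mathcal U$-close, for an open cover $\mathcal U$, if at each point their two values lie in a common member of $\mathcal U$. A family of sets is discrete if every point has a neighbourhood meeting at most one of them.

\begin{enumerate}
\item[(T)] \emph{Toru\'nczyk's criterion} \cite{Torunczyk}, in the form recorded in \cite{BZ}. A completely metrizable absolute retract $M$ with $\dens M\le\kappa$ is homeomorphic to $\ell^2(\kappa)$ if both of the following hold for every open cover $\mathcal U$ of $M$.
\begin{enumerate}
\item[(T1)] For every $n$ and every family of continuous maps $f_\alpha:[0,1]^n\to M$, $\alpha<\kappa$, there are continuous maps $f'_\alpha$, $\mathcal U$-close to $f_\alpha$, whose images form a discrete family.
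\item[(T2)] There are continuous maps $f_n:M\to M$, $n\in\N$, $\mathcal U$-close to the identity, whose images form a locally finite family.
\end{enumerate}
\item[(K)] \emph{The Kadec--Toru\'nczyk theorem} \cite{Torunczyk}. Every infinite-dimensional Banach space of density $\kappa$ is homeomorphic to $\ell^2(\kappa)$.
\item[(F)] \emph{The near-homeomorphism theorem} \cite{Ferry,Torunczyk}; see also \cite{Sakai}. A fine homotopy equivalence between spaces homeomorphic to $\ell^2(\kappa)$ is $\mathcal U$-close to a homeomorphism, for every open cover $\mathcal U$ of the target.
\end{enumerate}

Throughout this section, $X$ is infinite-dimensional, $\kappa=\dens X$, and $G$ is the graph of a maximally monotone operator of type (D). Fix an open cover $\mathcal U$ of $G$ and define
\[
 \eps(g)=\frac1{18}\sup_{U\in\mathcal U}\min\{1,\dist(g,G\setminus U)\}>0 .
\]
This function is $\frac1{18}$-Lipschitz. If $g,g'\in G$ and $\norm{g'-g}\le9\eps(g)$, then $g$ and $g'$ lie in a common member of $\mathcal U$, and
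\begin{equation}\label{eq:epscompare}
 \eps(g)\ge\tfrac23\,\eps(g').
\end{equation}

The next lemma is the geometric step. When a graph point is pushed in the direction $(0,v)$ and returned to the graph, either its first coordinate moves in a way detected by $v$, or its second coordinate follows $v$.

\begin{lemma}\label{lem:push}
For every $\theta\in(0,1]$, there is a continuous map $P_\theta:G\times B_{X^*}\to G$ with the following properties. If $g=(x,x^*)$, $P_\theta(g,v)=(y,y^*)$ and $\eps=\eps(g)$, then $\norm{P_\theta(g,v)-g}\le9\eps$ and
\begin{equation}\label{eq:push}
 \norm{y^*-x^*-\eps v}^2\le4\eps\,|\pair{y-x}{v}|+\theta\eps^2 .
\end{equation}
\end{lemma}
\begin{proof}
Put $\vartheta=\theta/74$ and $z=g+\eps\,(0,v)$. Lemmas~\ref{lem:glue} and~\ref{lem:BR} give continuous maps $w$ and $P=P_\theta$ on $G\times B_{X^*}$, with $P$ taking values in $G$, such that
\[
 \gamma(w)+r_1(w-z)<\vartheta^2\eps^2,\qquad \norm{P-w}\le5\vartheta\eps .
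\]
Let $d$ be the first coordinate of $w-g$, which is also that of $w-z$. Then
\[
 c(w-z)=c(w-g)-\eps\pair dv\ge-\gamma(w)-\eps\pair dv,
\]
and therefore
\begin{equation}\label{eq:pushestimate}
 \tfrac12\norm{w-z}^2=r_1(w-z)-c(w-z)\le\vartheta^2\eps^2+\eps\pair dv .
\end{equation}
As $\pair dv\le\norm{w-z}$, this gives $\norm{w-z}\le3\eps$. Hence $\norm{P-g}\le5\eps+3\eps+\eps$. Also $\pair dv\le|\pair{y-x}v|+5\vartheta\eps$, so \eqref{eq:pushestimate} yields
\[
 \norm{P-z}^2\le2\norm{w-z}^2+50\vartheta^2\eps^2
 \le4\eps\,|\pair{y-x}v|+74\vartheta\eps^2 .
\]
The second coordinate of $P-z$ is $y^*-x^*-\eps v$, which proves \eqref{eq:push}.
\end{proof}

\begin{lemma}\label{lem:T1}
The space $G$ satisfies {\rm(T1)}.
\end{lemma}
\begin{proof}
Call a closed subspace \emph{small} if it is finite-dimensional when $\kappa=\aleph_0$, and has density less than $\kappa$ when $\kappa>\aleph_0$. We first show that for small subspaces $E\subseteq X$ and $F\subseteq X^*$, there is $v$ with
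\begin{equation}\label{eq:direction}
 v\in E^\perp,\qquad\norm v=1,\qquad\dist(v,F)\ge\tfrac13 .
\end{equation}
The space $E^\perp=(X/E)^*$ is infinite-dimensional and has density at least $\kappa$. By Riesz's lemma and transfinite induction, it contains $\kappa$ unit vectors with mutual distances at least $\frac9{10}$. If all of them were at distance less than $\frac13$ from $F$, then $F$ would contain a bounded $\frac15$-separated set of cardinality $\kappa$. This is impossible because $F$ is small.

Put $\rho=10^{-3}$ and $K=[0,1]^n$. We define $f'_\alpha$ by induction on $\alpha<\kappa$. The set
\[
 C_\alpha=f_\alpha(K)\cup\bigcup_{\beta<\alpha}f'_\beta(K)
\]
is compact if $\kappa=\aleph_0$, and has density less than $\kappa$ otherwise. Hence there are small subspaces $E$ and $F$ such that every point of $C_\alpha$ is within $\rho\min_K(\eps\circ f_\alpha)$ of $E\times F$. Choose $v$ as in \eqref{eq:direction} and set
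\[
 f'_\alpha(k)=P_\rho(f_\alpha(k),v).
\]
This map is $\mathcal U$-close to $f_\alpha$. We claim that
\begin{equation}\label{eq:separated}
 \norm{f'_\alpha(k)-f'_\beta(k')}\ge\rho\,\eps(f_\alpha(k))
 \qquad\forall\beta<\alpha,\ k,k'\in K .
\end{equation}
Write $f_\alpha(k)=(x,x^*)$, $f'_\alpha(k)=(y,y^*)$ and $\eps=\eps(f_\alpha(k))$. If \eqref{eq:separated} failed, then $(y-x,y^*-x^*)$ would be within $3\rho\eps$ of $E\times F$. By \eqref{eq:direction},
\[
 |\pair{y-x}v|\le3\rho\eps,\qquad
 \norm{y^*-x^*-\eps v}\ge\bigl(\tfrac13-3\rho\bigr)\eps .
\]
Then \eqref{eq:push} would give $(\frac13-3\rho)^2\le13\rho$, which is false.

Finally, let $g\in G$ and consider the open ball of radius $\rho\eps(g)/4$ about $g$. If it contains $f'_\alpha(k)$, then $\eps(f'_\alpha(k))\ge\frac34\eps(g)$, and so $\eps(f_\alpha(k))\ge\frac12\eps(g)$ by \eqref{eq:epscompare}. By \eqref{eq:separated}, the ball then misses $f'_\beta(K)$ for every $\beta<\alpha$. Thus the images form a discrete family.
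\end{proof}

\begin{lemma}\label{lem:T2}
The space $G$ satisfies {\rm(T2)}.
\end{lemma}
\begin{proof}
We use three standard facts of Banach space theory; see \cite{AK,FHHMZ}. By the Josefson--Nissenzweig theorem, $X^*$ contains a normalized weak$^*$ null sequence $(v_i)$. Passing to a subsequence, we may assume that it is basic. Let $F$ be its closed span and let $v_i^*\in F^*$ be the coefficient functionals. They are uniformly bounded and tend to zero pointwise on $F$. By the Bartle--Graves theorem, the quotient map $X^*\to X^*/F$ has a continuous right inverse $\sigma$. The continuous map $\pi(x^*)=x^*-\sigma(x^*+F)$ takes its values in $F$ and satisfies
\begin{equation}\label{eq:BG}
 \pi(x^*+u)=\pi(x^*)+u\qquad\forall x^*\in X^*,\ u\in F .
\end{equation}

Let $v:[1,+\infty)\to B_{X^*}$ interpolate the values $v(i)=v_i$ linearly. For $g=(x,x^*)\in G$, put
\[
 \tau_k(g)=\sup_{i\ge k}\bigl(|\pair x{v_i}|+|v_i^*(\pi(x^*))|\bigr).
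\]
These functions are continuous and decrease pointwise to zero. For each $n$, choose a partition of unity $(\psi_k)_{k\ge n}$ subordinate to the open cover $(\{\tau_k<1/n\})_{k\ge n}$, and set $s_n=\sum_kk\psi_k$. The value $s_n(g)$ is at least the smallest $k$ with $\psi_k(g)>0$. Hence
\begin{equation}\label{eq:tails}
 s_n(g)\ge n,\qquad\tau_{\lfloor s_n(g)\rfloor}(g)<1/n .
\end{equation}
Define
\[
 f_n(g)=P_{1/n}\bigl(g,v(s_n(g))\bigr).
\]
These maps are continuous and $\mathcal U$-close to the identity.

Suppose that their images do not form a locally finite family. Then, along a subsequence of indices $n$, there are points $g_n=(x_n,x_n^*)\in G$ such that $f_n(g_n)=(y_n,y_n^*)$ converges to some $(y,y^*)\in G$. Put $u_n=v(s_n(g_n))$ and $\eps_n=\eps(g_n)$. By \eqref{eq:epscompare}, $\liminf\eps_n>0$.

The sequence $(u_n)$ is bounded and weak$^*$ null, so $\pair{y_n}{u_n}\to0$. By \eqref{eq:tails}, also $\pair{x_n}{u_n}\to0$. Thus \eqref{eq:push} gives $x_n^*+\eps_nu_n\to y^*$, and \eqref{eq:BG} gives
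\[
 \pi(x_n^*)+\eps_nu_n\to\pi(y^*).
\]
Choose $i_n\ge\lfloor s_n(g_n)\rfloor$ with $v_{i_n}^*(u_n)\ge\frac12$. Since $i_n\to+\infty$, the last convergence implies
\[
 v_{i_n}^*\bigl(\pi(x_n^*)+\eps_nu_n\bigr)\to0 .
\]
By \eqref{eq:tails}, however, this quantity is at least $\eps_n/2-1/n$. This is a contradiction.
\end{proof}

We can now prove Theorem~\ref{thm:main}(ii). Suppose that $\dens X^*=\kappa$. By Proposition~\ref{prop:retract}, $G$ is a complete absolute retract, and $\dens G\le\dens Z=\kappa$. Lemmas~\ref{lem:T1} and~\ref{lem:T2}, together with (T) and (K), show that $G$ is homeomorphic to $X$. The same is true of $\gra J$. By (K), both $G\times\gra J$ and $Z$ are then homeomorphic to $\ell^2(\kappa)$. Part (i) and (F) show that the Minty map is a uniform limit of homeomorphisms. Conversely, a uniform limit of homeomorphisms onto $Z$ has dense range, so Proposition~\ref{prop:denserange} applies.

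For part (iii), choose $e\in X$ and $e^*\in X^*$ with $\norm e=\norm{e^*}=\pair e{e^*}=1$, and let
\[
 f(x)=\max\{\norm x,\;2\pair x{e^*}-1\}.
\]
Near $0$, the function $f$ equals the norm. Thus $\gra\partial f$ contains $\{0\}\times B_{X^*}$, and every neighbourhood of $(0,0)$ in the graph has density $\dens X^*$. Near $2e$, the function is affine, so $(2e,2e^*)$ has a neighbourhood in the graph of density $\dens X$. In a Banach space, all nonempty open sets have the same density. This completes the proof of Theorem~\ref{thm:main}.

\section{The sum and Bishop--Phelps consequences}\label{sec:consequences}

For a smooth norm, we recover the classical form of Minty's map.

\begin{corollary}\label{cor:smooth}
Let $X$ be infinite-dimensional with a Fr\'echet smooth norm, and let $A$ be maximally monotone of type (D). Then $(x,x^*)\mapsto x^*+Jx$ is a uniform limit of homeomorphisms of $\gra A$ onto $X^*$.
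\end{corollary}
\begin{proof}
The space $X$ is Asplund, so $\dens X^*=\dens X$. The map $J$ is single-valued and continuous, so $(x,x^*)\mapsto(x,x^*+Jx)$ is a homeomorphism of $\gra A$ onto $\gra(A+J)$. The operator $A+J$ is maximally monotone of type (D) and has dense range \cite{MASsurj,SimonsQ}. By Corollary~\ref{cor:three}, the projection $\gra(A+J)\to X^*$ is a fine homotopy equivalence. Now apply Theorem~\ref{thm:main}(ii), (K) and (F).
\end{proof}

The next statement concerns inclusions involving a sum. It requires neither a constraint qualification nor maximality of the sum.

\begin{corollary}\label{cor:sum}
Let $A$ and $B$ be maximally monotone of type (D) on a Banach space $X$, and let
\[
 S=\{(v,y^*)\in Z:\ y^*\in Ax+B(x-v)\text{ for some }x\in X\}.
\]
Then $S$ is an absolute retract and $\overline S$ is convex. For every $\eps>0$, there are continuous maps $x,v:\overline S\to X$ and $a^*,b^*:\overline S\to X^*$ such that, for all $z\in\overline S$,
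\[
 a^*(z)\in A(x(z)),\qquad b^*(z)\in B(x(z)-v(z)),\qquad
 \norm{(v(z),a^*(z)+b^*(z))-z}<\eps .
\]
\end{corollary}
\begin{proof}
We have $S=\ran\mu_{A,B}$, so Corollary~\ref{cor:three} applies.
\end{proof}

The assumption of type (D) cannot be omitted. For the operator $A$ of \cite{Bot} and the normal cone operator $B=N_{\{0\}}$, the set $S=\dom A\times X^*$ is disconnected.

\begin{corollary}\label{cor:BP}
Let $C$ be a nonempty bounded closed convex subset of a Banach space $X$, and let $\Sigma$ be the set of functionals that attain their maximum on $C$.
\begin{enumerate}
\item[\rm(a)] For every $\eps>0$, there are continuous maps $x:X^*\to C$ and $q:X^*\to\Sigma$ such that, for all $y^*\in X^*$, the functional $q(y^*)$ attains its maximum on $C$ at $x(y^*)$ and $\norm{q(y^*)-y^*}<\eps$.
\item[\rm(b)] If $X$ is infinite-dimensional, then $\Sigma\setminus\{0\}$ is an absolute retract.
\item[\rm(c)] For every closed subspace $V\subseteq X^*$ of finite codimension, $\Sigma\cap V$ is dense in $V$.
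\end{enumerate}
\end{corollary}
\begin{proof}
The normal cone operator $N_C$ is a subdifferential. Its range is $\Sigma$, which is dense in $X^*$ by the Bishop--Phelps theorem. Corollary~\ref{cor:three} gives (a).

For (b), use \eqref{eq:lift} on $(X^*\setminus\{0\})\times(0,1]$ with tolerance $s\norm{y^*}$ at the point $(y^*,s)$. This gives a map $h$ as in \eqref{eq:homdense}, with $X^*\setminus\{0\}$ and $\Sigma\setminus\{0\}$ in place of $Y$ and $p(G)$. Since $X^*\setminus\{0\}$ is an absolute retract in infinite dimensions \cite{Dugundji}, formula \eqref{eq:extension} provides the required extensions.

For (c), let $Q$ be a bounded projection with kernel $V$ and finite-dimensional range $E$. Fix $y^*\in V$ and take $q$ from (a). The map $e\mapsto Q(y^*+e-q(y^*+e))$ sends the closed ball of radius $\norm Q\eps$ in $E$ into itself. By Brouwer's theorem, it has a fixed point $e$. Then $Q\,q(y^*+e)=0$, so $q(y^*+e)\in\Sigma\cap V$. This functional is within $(1+\norm Q)\eps$ of $y^*$.
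\end{proof}

Finally, consider the set of states
\[
 \Pi(X)=\{(x,x^*):\norm x=\norm{x^*}=\pair x{x^*}=1\}.
\]
Bonsall, Cain and Schneider \cite{BCS} proved that spatial numerical ranges are connected when the real dimension of $X$ is at least two. Their theorem reflects the connectedness of $\Pi(X)$ in the norm$\times$weak$^*$ topology. We obtain its homotopy type in the norm topology.

\begin{corollary}\label{cor:states}
For every nonzero Banach space $X$, the set $\Pi(X)$ is homotopy equivalent to the unit sphere $S_X$. It is path connected if $X$ has real dimension at least two, and contractible if $X$ is infinite-dimensional. In both cases, the numerical range $\{\pair{\varphi(x)}{x^*}:(x,x^*)\in\Pi(X)\}$ of every continuous map $\varphi:S_X\to X$ is path connected.
\end{corollary}
\begin{proof}
Apply Corollary~\ref{cor:three} to $J$ and the open set $X\setminus\{0\}$. It shows that $\gra J\setminus\{(0,0)\}$ is homotopy equivalent to $X\setminus\{0\}$. By homogeneity, these spaces are homeomorphic to $\Pi(X)\times(0,+\infty)$ and $S_X\times(0,+\infty)$, respectively. The sphere is path connected in dimension at least two, and contractible in infinite dimensions \cite{Dugundji}. The numerical range is a continuous image of $\Pi(X)$. A complex space is treated through its underlying real space, since $x^*\mapsto\operatorname{Re}x^*$ identifies the two sets of states.
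\end{proof}

\section*{Disclosure of AI assistance}

The results and the text of this note were produced by an AI system. No independent human verification is claimed.

\end{document}
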